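# A short proof of the Yang–Ma–Buja theorem on denoising sparse low-rank matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Ma and Buja proved that two-way iterative thresholding denoises a simultaneously sparse and low-rank matrix at the minimax rate, up to at most a logarithmic factor. Their proof constructs an oracle version of the algorithm, shows that it converges, and couples it to the real one. We prove the same theorem, for the same algorithm and tuning constants, with no oracle, convergence analysis or coupling. On one event, a deterministic lemma shows that thresholding any sparse, roughly correct subspace gives a sparse subspace that already has the final accuracy. The error bound therefore holds at every iteration from the first. It also holds under a weaker signal condition and without any bound on the condition number.

## 1. The theorem

### Model and notation

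We observe $X=M+Z\in\mathbb R^{m\times n}$, where $m\ge n$ and $Z$ has independent $N(0,\sigma^2)$ entries. As in the proof in [1], we take $\sigma=1$. The general case follows by applying everything to $X/\sigma$, which multiplies squared errors by $\sigma^2$.

The signal has rank $r$ and singular value decomposition $M=UDV^\top$, with singular values $d_1\ge\dots\ge d_r>0$. Its nonzero rows form a set $I$ and its nonzero columns a set $J$, where $|I|\le k\le m$ and $|J|\le l\le n$. Put
$$L=\log m,\qquad s=\max(k,l).$$

A *frame* is a matrix $W$ with $r$ orthonormal columns, and $P_W=WW^\top$. Projections are orthogonal, and $P^\perp=\mathrm{Id}-P$. We write $A_i$ for row $i$ of $A$, and $A_S$ for the rows indexed by $S$. The norms $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{S_q}$ are the operator (or Euclidean), Frobenius and Schatten norms, and $\langle A,B\rangle=\operatorname{tr}A^\top B$.

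### The algorithm of [1]

Fix constants $\alpha,\beta\ge4$, and let
$$\gamma^2=1.01\big(r+2\sqrt{\beta rL}+2\beta L\big).$$
Let $H$ act on each row $y$ of a matrix, subject only to
$$\|H(y)-y\|\le\gamma,\qquad H(y)=0\ \text{ if }\|y\|\le\gamma. \tag{1}$$
This covers every rule allowed in [1], including hard and soft thresholding.

*Initialization.* Select the rows and columns
$$I^0=\{i:\|X_i\|^2\ge\tau\},\qquad J^0=\{j:\|(X^\top)_j\|^2\ge m+\alpha\sqrt{mL}\}.$$
Let $X^0$ be $X$ with all entries outside $I^0\times J^0$ set to zero. Let $V^{(0)}$ consist of its top $r$ right singular vectors, and put $\hat d=\sigma_r(X^0)$.

In [1] the algorithm is printed with $\tau=n+\alpha\sqrt{n\log n}$, but the proof uses $\tau=n+\alpha\sqrt{n\log m}$. The difference matters when $m$ is a large power of $n$, because the printed cutoff then admits pure-noise rows. We cover both by allowing any deterministic $\tau\le n+\alpha\sqrt{nL}$.

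*Iteration.* For $t\ge1$, let $U^{(t)}$ be the orthonormal QR factor of $H(XV^{(t-1)})$, and let $V^{(t)}$ be that of $H(X^\top U^{(t)})$. The estimate is
$$\widehat M^{(t)}=P_{U^{(t)}}XP_{V^{(t)}}.$$

*Stopping.* The algorithm stops after $\widehat T$ steps, rounded to an integer. This number is compared with a deterministic number $T$:
$$\widehat T=0.55\Big(\log_2m+\log\frac{\hat d^2}{\gamma^2}\Big),\qquad T=0.505\Big(\log_2m+\log\frac{d_r^2}{s\gamma^2}\Big).$$

### Statements

The main theorem of [1] is the following. Numbering refers to the arXiv version.

**Theorem A** ([1, Theorem 2]). *Suppose $d\le d_r\le d_1\le\kappa d$. Suppose that, for sufficiently small constants $c,c'>0$,*
$$\log d\le cm,\quad c\le\frac{\log m}{\log n}\le\frac1c,\quad L\le c\min(m-k,n-l),\quad s\le cn,$$
$$r\big(k\sqrt{nL}+l\sqrt{mL}\big)\le c'd^2. \tag{2}$$
*Then for sufficiently large $m,n$, uniformly in $M$, with probability $1-O(m^{-2})$ we have $\widehat T\in[T,3T]$ and, for all $q\in[1,2]$,*
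$$\|\widehat M^{(\widehat T)}-M\|_{S_q}^2\le C_{\kappa,\beta}\big[r^{2/q}(k+l+L)+r^{2/q-1}(k+l)L\big].$$

We prove a stronger statement. Define
$$h^2=\alpha\big(k\sqrt{nL}+l\sqrt{mL}\big)+\beta rsL .$$

**Theorem B.** *There is an absolute constant $K$ such that the following holds whenever $m\ge1000$ and $d_r\ge Kh$. With probability at least $1-10m^{-2}$, every thresholded matrix has rank $r$, $\widehat T\in[T,3T]$, and*
$$\|\widehat M^{(t)}-M\|_{S_q}^2\le20\,(2r)^{2/q-1}s\gamma^2\qquad\text{for all }t\ge1\text{ and all }q\in[1,2].$$

Section 4 proves Theorem B, and Section 5 deduces Theorem A. The minimax lower bound and the rank-selection rule in [1] are separate results, which we neither use nor reprove.

## 2. Previous work and what is new

The only proof of Theorem A that I know is that of [1], which follows the oracle-sequence method of Ma [2]. It uses seven lemmas and two propositions. Zhang and Han [3] obtain a bound free of the condition number for a different algorithm, which also handles tensors, under a different signal condition. Their proof also uses geometric contraction followed by a coupling. Ma, Ma and Sun [4] analyse a different, two-stage estimator in a regression model.

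Deterministic analyses are known for methods that keep a prescribed number of coordinates [5, 6]. For rank-one sparse canonical correlation analysis, Xu, Wang and Eldar [7, Corollary 2] show that one such update suffices from a well-aligned start. These methods take a sparsity level as input, so their iterates are sparse by construction. The algorithm above does not know $k$ or $l$, and the sparsity of its iterates has to be proved.

The present proof replaces the stages of [1] as follows.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Dependence of iterates on the noise | Oracle algorithms, randomized row and column norms, a chi-square ratio bound, a union bound over iterations | Inequality (5), valid for all good frames at once |
| Accuracy of iterates | Oracle SVD, angle recursions, Wedin's theorem, a contraction argument from [2], a dyadic count of steps | One projection inequality |
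| Initialization | Deterministic sets bracketing the selected sets, Wedin's theorem | One variational inequality |

The key step is inequality (5). It splits an iterate into a part in the true subspace and a small sparse remainder. The first part meets only noise that is fixed in advance. The noise on the remainder fits inside the slack of the prescribed threshold. This one inequality bounds both the number of falsely selected rows and the estimation error.

Theorem B improves on Theorem A in four ways.

1. It holds for all $t\ge1$ simultaneously, so one iteration suffices and any stopping rule is valid.
2. It does not involve $\kappa$ or the side conditions containing $c$.
3. The terms $k\sqrt{nL}+l\sqrt{mL}$ in the signal condition lose their factor $r$.
4. It covers both versions of the row cutoff.

Three ingredients are borrowed. Bounding the number of false coordinates by induction is used by Ndaoud [8] in sparse regression. Working with $\|P^\perp M\|_F$ in place of angles follows [3] and Luo, Han and Zhang [9]. The variational argument in Lemma 3 is of the kind used by Vu and Lei [10]. No result of [1]–[10] is used in the proof.

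## 3. Standard tools

The letter $C$ denotes absolute constants that do not depend on $K$. We use the following tail bounds, valid for every $x>0$.

**(T1)** A $p\times p'$ standard Gaussian matrix has operator norm greater than $\sqrt p+\sqrt{p'}+\sqrt{2x}$ with probability at most $e^{-x}$ [11, Theorem II.13].

**(T2)** Each of the events $\chi^2_\nu\ge\nu+2\sqrt{\nu x}+2x$ and $\chi^2_\nu\le\nu-2\sqrt{\nu x}$ has probability at most $e^{-x}$ [12, Lemma 1]. So does the event $N(0,1)\le-\sqrt{2x}$.

**(T3)** If $\xi_1,\dots,\xi_p$ are independent and $\mathbb Ee^{|\xi_i|/4}\le2$, then $|\sum_i(\xi_i-\mathbb E\xi_i)|>C(\sqrt{px}+x)$ with probability at most $2e^{-x}$. This is Bernstein's inequality [13, Theorem 2.8.1], after centering.

From linear algebra we use Weyl's inequalities. We also use the fact that, among projections $P$ of rank $r$, the projection onto the top $r$ right singular vectors of $A$ maximizes $\|AP\|_F^2=\langle A^\top A,P\rangle$.

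Finally, let $A$ have rank $r$, let $R$ be the projection onto its row space, and let $P$ be any projection of rank $r$. Since $\sigma_r(A)^2R\preceq A^\top A$,
$$\|P-R\|_F^2=2\operatorname{tr}(RP^\perp)\le\frac{2\|AP^\perp\|_F^2}{\sigma_r(A)^2}. \tag{3}$$

## 4. Proof of Theorem B

Assume $m\ge1000$ and $d_r\ge Kh$, with $K$ a sufficiently large absolute constant. Then $L>6.9$ and $m\ge144L$. Also
$$\gamma^2\le1.01(2r+3\beta L)\le4\beta rL,\qquad\text{so}\qquad\sqrt s\,\gamma\le2h. \tag{4}$$

### 4.1 The event

Let $M^0$ be $M$ with all entries outside $I^0\times J^0$ set to zero. Let $G=\sum_{i\in I^0\setminus I}Z_i^\top Z_i$ be the Gram matrix of the selected pure-noise rows.

**Lemma 1.** *With probability at least $1-10m^{-2}$, all of the following hold.*

- **(a)** *Every submatrix of $Z$ with at most $2s$ rows and at most $2s$ columns has operator norm at most $5\sqrt{sL}$.*
- **(b)** *Every row of $ZV$ and of $Z^\top U$ has norm at most $\gamma-\frac14\sqrt L$.*
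- **(c)** *$J^0\subseteq J$ and $\|M-M^0\|_F\le4h$.*
- **(d)** *For some $\mu\in[0,m]$, the $J\times J$ block of $G-\mu\,\mathrm{Id}$ has Frobenius norm at most $Ch^2$.*

*Proof.* (a) There are at most $m^{4s}$ maximal such submatrices. Apply (T1) with $x=6sL$, and note that $2\sqrt{2s}+\sqrt{12sL}\le5\sqrt{sL}$. The failure probability is at most $m^{-2s}\le m^{-2}$.

(b) There are at most $2m$ rows, and each squared norm is $\chi^2_r$. By (T2), except with probability $2m^{-2}$, all are at most $g^2:=r+2\sqrt{3rL}+6L$. Since $g\le\sqrt r+\sqrt{6L}$,
$$\big(g+\tfrac14\sqrt L\big)^2\le r+\big(2\sqrt3+\tfrac12\big)\sqrt{rL}+8L\le r+4\sqrt{rL}+8L\le\gamma^2 .$$

(c) A column outside $J$ has squared norm $\chi^2_m$, and $2\sqrt{3mL}+6L\le4\sqrt{mL}$. By (T2), $J^0\subseteq J$ except with probability $m^{-2}$.

For $i\in I$ put $w=\|M_i\|$. By (T2), except with probability $2m^{-3}$,
$$\|X_i\|^2\ge w^2-2w\sqrt{6L}+n-2\sqrt{3nL}\ge\tfrac12w^2-12L+n-\alpha\sqrt{nL}.$$
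If $i\notin I^0$, this forces $w^2\le4\alpha\sqrt{nL}+24L$. The same argument applies to the columns in $J\setminus J^0$, with $m$ in place of $n$. Summing over the omitted rows and columns, except with probability $4m^{-2}$,
$$\|M-M^0\|_F^2\le4\alpha\big(k\sqrt{nL}+l\sqrt{mL}\big)+48sL\le12h^2.$$

(d) The entry $G_{jj'}$ is the sum over $i\notin I$ of the independent variables
$$\xi_i=Z_{ij}Z_{ij'}\mathbf 1\{\|Z_i\|^2\ge\tau\}.$$
By sign and permutation symmetry, $\mathbb EG=\mu\,\mathrm{Id}$ with $0\le\mu\le m$. Since $|\xi_i|\le(Z_{ij}^2+Z_{ij'}^2)/2$, we have $\mathbb Ee^{|\xi_i|/4}\le\sqrt2$. Apply (T3) with $x=4L$. Except with probability $2m^{-2}$, every entry of $G-\mu\,\mathrm{Id}$ is at most $C\sqrt{mL}$ in absolute value. The block then has Frobenius norm at most $Cl\sqrt{mL}\le Ch^2$. ∎

From now on we work on this event, and the argument is deterministic.

### 4.2 One half-step

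Call an $n\times r$ frame $W$ **right-good** if it has at most $s$ nonzero rows outside $J$ and $\|P_W-P_V\|_F\le\frac1{20}$. Define **left-good** $m\times r$ frames in the same way, using $I$ and $U$.

**Lemma 2.** *Let $W$ be any right-good frame. Then*
$$\|(ZW)_S\|_F\le\sqrt s\,\gamma\qquad\text{for every set $S$ of at most $s$ rows.} \tag{5}$$
*Moreover, $Y=H(XW)$ has rank $r$, any frame $Q$ spanning its column space is left-good, and*
$$\|P_Q^\perp M\|_F\le3\sqrt s\,\gamma. \tag{6}$$
*The same statements hold for $X^\top,M^\top,Z^\top$, with left and right exchanged.*

*Proof.* Write
$$W=V(V^\top W)+\Delta,\qquad\Delta=(P_W-P_V)W.$$
The remainder $\Delta$ has at most $2s$ nonzero rows, and $\|\Delta\|_F\le\frac1{20}$. Also $\|V^\top W\|\le1$. By (b) and (a),
$$\|(ZW)_S\|_F\le\|(ZV)_S\|_F+\|Z_S\Delta\|_F\le\sqrt s\big(\gamma-\tfrac14\sqrt L\big)+\tfrac5{20}\sqrt{sL}=\sqrt s\,\gamma .$$
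This is (5).

Now let $S=\{i\notin I:\|(ZW)_i\|>\gamma\}$. Then $|S|<s$, since any $s$ of these rows would violate (5). Outside $I$ we have $XW=ZW$, so by (1) both $Y$ and $MW$ vanish outside $I\cup S$. On each of the two sets $I$ and $S$, the matrix
$$Y-MW=(Y-XW)+ZW$$
has Frobenius norm at most $2\sqrt s\,\gamma$, by (1) and (5). Hence
$$\|Y-MW\|_F\le\sqrt{8s}\,\gamma .$$

Since $VV^\top W=W-\Delta$, we have $\sigma_r(V^\top W)\ge0.95$. Thus $\sigma_r(MW)\ge0.95\,d_r>\sqrt{8s}\,\gamma$ by (4), and $Y$ has rank $r$. As $P_Q^\perp Y=0$,
$$0.95\,\|P_Q^\perp M\|_F\le\|P_Q^\perp UD\,V^\top W\|_F=\|P_Q^\perp(MW-Y)\|_F\le\sqrt{8s}\,\gamma .$$
This gives (6).

The frame $Q$ vanishes outside $I\cup S$. By (3) applied to $M^\top$, together with (6) and (4),
$$\|P_Q-P_U\|_F\le6\sqrt2\,h/d_r\le\tfrac1{20}.$$
So $Q$ is left-good. We used only parts (a) and (b) of Lemma 1, which are symmetric under transposition. ∎

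### 4.3 The starting point

**Lemma 3.** *The frame $V^{(0)}$ is right-good, and $\frac12d_r^2\le\hat d^2\le2d_r^2+m$.*

*Proof.* Write $X^0=M^0+N+F$, where $N$ and $F$ keep the entries of $Z$ in $(I^0\cap I)\times J^0$ and $(I^0\setminus I)\times J^0$, respectively. Since $J^0\subseteq J$, part (a) gives $\sqrt r\,\|N\|\le5h$.

Put $B=M^0+N$, and let $\Pi$ be the coordinate projection onto $J^0$. The matrices $B$ and $F$ occupy disjoint rows. Together with (d), this gives
$$(X^0)^\top X^0=B^\top B+F^\top F,\qquad F^\top F=\mu\Pi+E,\qquad\|E\|_F\le Ch^2. \tag{7}$$
By (c), $\|B-M\|\le9h$. Weyl's inequalities yield
$$(d_r-9h)^2\le\hat d^2\le(d_r+9h)^2+m+Ch^2,$$
which proves the bounds on $\hat d$.

Since $\hat d>0$, the columns of $V^{(0)}$ lie in the row space of $X^0$. Hence $V^{(0)}$ vanishes outside $J^0\subseteq J$. It remains to show that $P=P_{V^{(0)}}$ is close to $P_V$.

The matrix $M^0$ has rank at most $r$, and $\sigma_r(M^0)\ge d_r-4h\ge d_r/2$. Let $R$ be the projection onto its row space, and put $x=\|M^0P^\perp\|_F$. By (3), $\|P-R\|_F\le3x/d_r$.

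Both $P$ and $R$ have rank $r$ and range inside that of $\Pi$, so $\langle\Pi,P-R\rangle=0$. The maximizing property of $P$ and (7) now give
$$\begin{aligned}
0&\le\|BP\|_F^2-\|BR\|_F^2+\langle E,P-R\rangle\\
&=-x^2-2\langle N,M^0P^\perp\rangle+\|NP\|_F^2-\|NR\|_F^2+\langle E,P-R\rangle\\
&\le-x^2+10hx+25h^2+Ch^2x/d_r .
\end{aligned}$$
The last line uses $|\langle N,M^0P^\perp\rangle|\le\sqrt r\,\|N\|x$ and $\|NP\|_F\le\sqrt r\,\|N\|$. Both hold because $M^0P^\perp$ and $P$ have rank at most $r$.

Since $d_r\ge h$, this quadratic inequality gives $x\le Ch$. Therefore $\|MP^\perp\|_F\le x+4h\le Ch$. By (3), $\|P-P_V\|_F\le C/K\le\frac1{20}$. ∎

### 4.4 Conclusion

**The error.** Start from Lemma 3 and apply Lemma 2 alternately to $X$ and $X^\top$. For every $t\ge1$, both thresholded matrices have rank $r$, the frame $U^{(t)}$ is left-good, and $V^{(t)}$ is right-good. With $P_u=P_{U^{(t)}}$ and $P_v=P_{V^{(t)}}$,
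$$M-\widehat M^{(t)}=P_u^\perp M+P_uMP_v^\perp-P_uZP_v .$$
The three terms are mutually orthogonal. By (6), each of the first two has squared Frobenius norm at most $9s\gamma^2$.

The third term involves only the rows of $ZV^{(t)}$ on which $U^{(t)}$ is nonzero. There are at most $2s$ of these, so (5) bounds its squared norm by $2s\gamma^2$. Hence
$$\|\widehat M^{(t)}-M\|_F^2\le20s\gamma^2.$$
The difference has rank at most $2r$. Hölder's inequality for its singular values gives the stated bound for every $q\in[1,2]$.

**The stopping time.** Put $a=\log_2m>9$ and $b=\log(d_r^2/(s\gamma^2))$. Then $b\ge0$ by (4), and $T=0.505(a+b)$. Since $1\le s\le m$ and $\gamma\ge1$, Lemma 3 gives
$$\tfrac12e^b\le\hat d^2/\gamma^2\le2se^b+m\le3me^b.$$
Using $\log(3m)\le a$ and $0.045a\ge0.55\log2$, we obtain
$$T\le0.55(a+b-\log2)\le\widehat T\le0.55(2a+b)\le3T .$$
This proves Theorem B. ∎

## 5. Deduction of Theorem A

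Under the hypotheses of Theorem A, $L\le c^{-1}\log n$. So for large $n$ we have $m\ge1000$ and $\beta L\le\alpha\sqrt{nL}$. Then (2) gives
$$h^2\le2\alpha r\big(k\sqrt{nL}+l\sqrt{mL}\big)\le2\alpha c'd_r^2 .$$
Thus Theorem B applies as soon as $c'\le1/(2\alpha K^2)$.

It gives $\widehat T\in[T,3T]$. In particular $\widehat T>1$, so the error bound applies however $\widehat T$ is rounded. By (4),
$$\|\widehat M^{(\widehat T)}-M\|_{S_q}^2\le40\,r^{2/q-1}s\gamma^2\le122\,\beta\,r^{2/q-1}(k+l)(r+L).$$
This is Theorem A, with $C_{\kappa,\beta}=122\beta$. ∎

**Remark on $c'$.** Our $c'$ does not depend on $\kappa$ or $\beta$. It does depend on the fixed tuning constant $\alpha$, as it does implicitly in [1, Lemma 3], and this cannot be avoided. Take $r=k=l=1$, $m=n$, $d_r^2=2\sqrt{mL}/c'$ and $\alpha>4+2/c'$. Then $J^0$ is empty with probability tending to one, and $\widehat T$ is undefined.

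## References

1. D. Yang, Z. Ma and A. Buja. Rate optimal denoising of simultaneously sparse and low rank matrices. arXiv:1405.0338 (2014); *J. Mach. Learn. Res.* 17(92) (2016), 1–27.
2. Z. Ma. Sparse principal component analysis and iterative thresholding. *Ann. Statist.* 41 (2013), 772–801.
3. A. Zhang and R. Han. Optimal sparse singular value decomposition for high-dimensional high-order data. arXiv:1809.01796.
4. Zhuang Ma, Zongming Ma and T. Sun. Adaptive estimation in two-way sparse reduced-rank regression. arXiv:1403.1922.
5. X.-T. Yuan and T. Zhang. Truncated power method for sparse eigenvalue problems. *J. Mach. Learn. Res.* 14 (2013), 899–925.
6. Z. Wang, H. Lu and H. Liu. Nonconvex statistical optimization: minimax-optimal sparse PCA in polynomial time. arXiv:1408.5352.
7. M. Xu, J. Wang and Y. C. Eldar. Beyond the flat-spike: adaptive sparse CCA for decaying and unbalanced signals. arXiv:2604.16435.
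8. M. Ndaoud. Scaled minimax optimality in high-dimensional linear regression: a non-convex algorithmic regularization approach. arXiv:2008.12236.
9. Y. Luo, R. Han and A. R. Zhang. A Schatten-$q$ low-rank matrix perturbation analysis via perturbation projection error bound. arXiv:2008.01312.
10. V. Q. Vu and J. Lei. Minimax sparse principal subspace estimation in high dimensions. *Ann. Statist.* 41 (2013), 2905–2947.
11. K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. I, North-Holland, 2001, 317–366.
12. B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28 (2000), 1302–1338.
13. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
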